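# Exact Spectrum of Low-Lying Localons in a Supersymmetric Extended Hubbard Model

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We study the $u(2|2)$-supersymmetric extended Hubbard model on an open chain of $L$ sites, throughout the repulsive regions in which holes and single electrons coexist. We prove that the levels of order $L^{-2}$ in the superconducting phase are, with their multiplicities, those of the supersymmetric $t$-$J$ model plus those of free bosons with quadratic dispersion (localons). The same holds at the pair thresholds of the normal phase. The localon stiffness equals the density of holes at the end of the chain, and we express it through the bulk equation of state. The proofs use neither the Bethe equations nor the string hypothesis.

## 1. Introduction

The $u(2|2)$ model of correlated electrons was introduced by Eßler, Korepin and Schoutens [1]. They showed that it has superconducting ground states [2] and solved it in one dimension by the nested Bethe Ansatz [3]. Eßler and Korepin [4] derived its excitations from a string hypothesis. For repulsive interaction they found a branch of local pairs with quadratic dispersion, whose mass is given by integral equations. This branch is gapless in the superconducting phase, so it should govern the bottom of the spectrum.

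Schoutens [5] later counted $4^L$ states under the string hypothesis, and algebraic completeness for periodic $gl(m|n)$ chains has been proved in [6]. Neither result identifies the solutions of lowest energy. The open $t$-$J$ chain was analysed by Bethe Ansatz in [7]. For the two-component Bose gas, the analogous mass was computed in [8] and related to the ground state energy by Ristivojevic [9], again from a chosen family of Bethe roots. To our knowledge it has not been proved that the localons exhaust the new low-lying levels, or that their mass gives the true gap.

In this paper we prove both statements for the open chain, for any number of localons. We also obtain the multiplicities, the asymptotic wave functions and a thermodynamic formula for the mass. In section 2 we show that low-lying states contain only pairs of long wavelength. In section 3 we compute the density of holes at the boundary. In section 4 we show that this density drives the motion of the pairs, and in section 5 we deduce the spectrum. The $t$-$J$ levels enter as input. Rings and momenta of order one are not treated.

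Each site has two bosonic states, $h$ (hole) and $l$ (local pair), and two fermionic states $\sigma=\uparrow,\downarrow$. The operator $e_j^{ab}$ turns $b$ into $a$ on site $j$, and odd operators on different sites anticommute. With $[b]$ the parity of $b$, the hamiltonian in zero magnetic field is

$$H=H^0+U\sum_{j=1}^L(n_{j\uparrow}-\tfrac12)(n_{j\downarrow}-\tfrac12)-\mu\sum_{j=1}^L n_j,$$

$$H^0=-\sum_{j=1}^{L-1}\Pi_{j,j+1},\qquad \Pi_{jk}=\sum_{a,b}(-1)^{[b]}e_j^{ab}e_k^{ba}.\tag{1.1}$$

We take $\mu\le0$ and use the following notation:

- $\theta_j=e_j^{hh}+e_j^{ll}$, and $N=\sum_j\theta_j$ is the number of bosonic sites;
- $p$ is the number of local pairs;
- $\mathcal H_{N,p}$ is the space of states with given $N$ and $p$;
- $\eta^\dagger=\sum_je_j^{lh}$ and $\nu=\mu+U/2$.

On states without pairs, $H^0$ is the supersymmetric $t$-$J$ hamiltonian. Let $E_0(\nu)$ be the lowest eigenvalue of $H^0+\nu N$ on these states. Up to a constant,

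$$H=K-2\mu p,\qquad K=H^0+\nu N-E_0(\nu).\tag{1.2}$$

The operator $K$ commutes with $N$, $p$ and $\eta$. We write $K_0$ for its restriction to $p=0$, and $\varepsilon_1(N)\le\varepsilon_2(N)\le\dots$ for the eigenvalues of $K_0$ on $\mathcal H_{N,0}$.

Cutting a bond changes $E_0$ by at most one. Hence $g(\nu)=\lim E_0(\nu)/L$ exists, and

$$|E_0(\nu)-Lg(\nu)|\le1.\tag{1.3}$$

The function $g$ is concave and nondecreasing. Its right derivative $D_h(\nu)$ is the density of holes in the $t$-$J$ ground state. We assume throughout that

$$\nu>0,\qquad D_h(\nu)>0.\tag{1.4}$$

According to the Bethe Ansatz this is the range $0<\nu<2\ln2$. In the terminology of [4] it is the superconducting region II if $\mu=0$, and region III if $\mu<0$. We define

$$\mathcal J=\int_0^1 D_h(\nu/t)\,dt>0.\tag{1.5}$$

**Theorem.** *For $2p\le N$, let $E_1\le E_2\le\dots$ be the eigenvalues of $K$ on the states of $\mathcal H_{N,p}$ annihilated by $\eta$. Let $\hat E_1\le\hat E_2\le\dots$ be the numbers*

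$$\varepsilon_n(N)+\frac{\pi^2\mathcal J}{N^2}\sum_{i=1}^p m_i^2,\qquad 1\le m_1\le\dots\le m_p\ \text{ integers}.\tag{1.6}$$

*Both lists include multiplicities, and a finite list is continued by $+\infty$. Then*

$$\lim_{L\to\infty}\ \sup_{N,p,k}\left|\frac1{1+L^2E_k}-\frac1{1+L^2\hat E_k}\right|=0.\tag{1.7}$$

Thus $E_k=\hat E_k+o(L^{-2})$ whenever either side is $O(L^{-2})$. All other eigenstates follow by acting with $\eta^\dagger$.

Integrability will enter only through an identity between transpositions, in which $0$ is an auxiliary site:

$$[\Pi_{j,j+1},\Pi_{0j}\Pi_{0,j+1}]=\Pi_{0j}-\Pi_{0,j+1}.\tag{1.8}$$

It expresses the known fact that the Yangian commutes with the hamiltonian up to boundary terms [10]. Constants $C,c>0$ below never depend on $L$ or $N$.

## 2. Squeezed Chain and Long-Wavelength Modes

In this section we separate the pairs from the $t$-$J$ degrees of freedom, in the manner of Ogata and Shiba [11]. We then derive the bounds needed to exclude levels other than (1.6).

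Let $x_1<\dots<x_N$ be the positions of the bosonic sites. A configuration consists of a $t$-$J$ configuration with $N$ holes and a word of length $N$ in $h$ and $l$, the squeezed chain. In this tensor product

$$K=K_0+2\sum_{a=1}^{N-1}\chi_a\pi_a .\tag{2.1}$$

Here $\chi_a$ projects onto $x_{a+1}=x_a+1$, and $\pi_a=\frac12(1-P_{a,a+1})$, where $P_{a,a+1}$ exchanges two letters of the word. In particular $K\ge K_0\ge0$.

By (1.4), $\gamma=g(\nu+1)-g(\nu)$ is positive. The variational principle gives $E_0(\nu+1)\le E_0(\nu)+\varepsilon_1(N)+N$, so that

$$N\ge\gamma L-2-\varepsilon_1(N).\tag{2.2}$$

### *Contact between neighbouring holes*

We first show that for all $L$, $N$ and $a$

$$K_0+\chi_a\ge c .\tag{2.3}$$

Put $\Delta=x_{a+1}-x_a$ and decompose $\mathcal H_{N,0}$ into blocks with fixed $(x_a,x_{a+1})$. In a block, the $\Delta-1$ sites between the two holes contain no hole. Their energy does not depend on $\nu$, so it is at least $(\Delta-1)g(\nu+1)-1$.

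We cut the two adjoining bonds and apply (1.3) to the outer pieces and to the whole chain. This bounds the diagonal block of $K_0$ from below by $\gamma(\Delta-1)-6$. The off-diagonal blocks have at most four entries per row, each of modulus one. Therefore

$$K_0\ge\gamma(\Delta-1)-10.\tag{2.4}$$

Multiply each configuration by $-1$ for every inversion in its sequence of spins. All off-diagonal entries of $K'=K_0+\chi_a$ then become $0$ or $-1$. Its lowest eigenvalue $E'$ therefore has a normalized eigenvector $\psi$ with nonnegative components.

Let $\psi_d$ be the part of $\psi$ with $\Delta=d$. We may assume $E'\le1$. Then (2.4) implies $\|\psi_d\|\ge c$ for some $d\le C$.

For $d\ge2$, let $A_d$ move the $a$-th hole one step to the right if $\Delta=d$, and vanish otherwise. On configurations with $\Delta=d-1$, the eigenvalue equation gives the componentwise inequality $(K'-E')\psi_{d-1}\ge A_d\psi$. Taking the scalar product with $A_d\psi$ we obtain

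$$\|\psi_d\|^2\le\|(K'-E')A_d\psi\|\,\|\psi_{d-1}\|\le\|[K',A_d]\|\,\|\psi_{d-1}\|.$$

Only bonds within distance two of $x_a$ or $x_{a+1}$ contribute to the commutator. Its matrix thus has a bounded number of bounded entries in each row and column, and its norm is at most $C$. A bounded number of iterations gives $\|\psi_1\|\ge c$. Since $E'\ge\|\psi_1\|^2$, (2.3) follows.

On $\mathcal H_{N,p}$ we have $\sum_a\pi_a\le2p$, as is seen by summing over even and odd $a$ separately. Multiplying (2.3) by $\pi_a$ and using (2.1), we find for $p\ge1$

$$c\sum_a\pi_a\le 2p\,K .\tag{2.5}$$

### *Soft states*

Let $p$ be fixed and $N\ge\gamma L/2$. We call a sequence of vectors $\Psi\in\mathcal H_{N,p}$ *soft* if $\|\Psi\|=O(1)$ and $\langle\Psi,K\Psi\rangle=O(L^{-2})$. Let $\eta_a^\dagger$ turn the $a$-th letter from $h$ into $l$, and define

$$b_m^\dagger=\sum_{a=1}^Nu_m(a)\,\eta_a^\dagger,\qquad u_m(a)=\sqrt{\frac{2-\delta_{m0}}N}\,\cos\frac{\pi m(a-\frac12)}N .\tag{2.6}$$

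On $\mathcal H_{N,p}$ we have $\|b_m^\dagger\|\le\sqrt{p+1}$. For fixed $m$, the operator $b_m^\dagger$ preserves softness. This follows from (2.1) and (2.5), because $b_m^\dagger$ commutes with $K_0$ and $\|[\pi_a,b_m^\dagger]\|\le CN^{-3/2}$.

For $\psi\in\mathcal H_{N,0}$, the wave function of $b_{m_1}^\dagger\cdots b_{m_p}^\dagger\psi$ at $a_1<\dots<a_p$ is $\psi$ times the permanent of the matrix $u_{m_i}(a_j)$. Only coinciding arguments are missing compared with free bosons. The scalar products of these states are therefore those of free bosons, up to $O(1/N)$.

Let $\mathcal V_M$ be the span of these states with $0\le m_i\le M$. We claim that

$$\|\Psi\|\le1,\quad \langle\Psi,K\Psi\rangle\le L^{-2}\quad\Longrightarrow\quad {\rm dist}(\Psi,\mathcal V_M)\le C/M+o(1),\tag{2.7}$$

where $C$ does not depend on $M$.

To see this, put $a_i'=a_i-i+1$ and $N'=N-p+1$. Extend $\Psi$ symmetrically from $a_1'\le\dots\le a_p'$ to the cube $\{1,\dots,N'\}^p$. Sorting the coordinates maps each edge of the cube to a hop of one pair, and each hop has at most $p\cdot p!$ preimages. By (2.5), the squared differences of $\Psi$ along the edges of the cube add up to at most $CL^{-2}$.

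The Neumann Laplacian of the cube is diagonalized by products of cosines, with eigenvalues at least $4\max_i m_i^2/N'^2$. The part of $\Psi$ with $\max_i m_i>M$ thus has norm at most $C/M$. In the finitely many remaining terms we replace $(a_i',N')$ by $(a_i,N)$, with an error $O(1/N)$. This proves (2.7).

On $\mathcal V_M$, the probability that the first or the last letter is $l$ is $O(1/N)$. Consequently

$$e_1^{ll}\Psi\to0,\qquad e_L^{ll}\Psi\to0\qquad\text{for soft }\Psi.\tag{2.8}$$

### *Ordering of levels*

To control large $p$ we use Hakobyan's extension of the Lieb–Mattis theorem ([12], Theorem 1). It states that the lowest eigenvalue of the sum of adjacent transpositions, in the irreducible representation $[\lambda]$ of $S_L$, increases with $\lambda$ in the dominance order. Tensoring with the sign representation transposes $\lambda$ and reverses this order. Hence the lowest eigenvalue $\mathcal E(\lambda)$ of $H^0$ on $[\lambda]$ decreases with $\lambda$.

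The kernel of $\eta$ in $\mathcal H_{N,p}$ is a sum of representations induced from $[N-p,p]\otimes[\tau]$. The partitions $\tau$ describe the single electrons and do not depend on $p$.

By the Littlewood–Richardson rule, each induced representation contains $(N-p,p)+\tau$, and this partition dominates all its other constituents. Thus $E_1=\min_\tau\mathcal E((N-p,p)+\tau)$, and

$$E_1\ \text{is nondecreasing in }p\text{ at fixed }N.\tag{2.9}$$

## 3. Density of Holes at the Boundary

In this section we work with states without pairs, so that $\theta_j$ counts holes. Let $\mathcal P$ be the spectral projector onto $K_0\le1/L$. We will prove

$$\lim_{L\to\infty}\|\mathcal P(\theta_1-\mathcal J)\mathcal P\|=0.\tag{3.1}$$

The idea is to attach a linear ramp of couplings to the other end of the chain. A sum rule then equates $\theta_1$ with the mean density on the ramp. Spohn used a linear ramp in a related way for the Toda chain [13].

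As we do not assume that the infinite chain has a unique ground state, we must also show that the ramp does not affect the answer. Our argument for this is in the spirit of the Bloch theorems for conserved currents [14,15].

### *Sum rule*

Consider a chain of $L'$ sites with couplings $0\le c_j\le1$ and $c_0=c_{L'}=0$. Put $H_c=-\sum_jc_j\Pi_{j,j+1}$, and let $K_c$ be $H_c+\nu N$ minus its lowest eigenvalue. We write $q_j=e_j^{\sigma h}$, with a sum over $\sigma$ understood in every bilinear expression, and set

$$\Omega(A,B)=\frac12\sum_{i,k}{\rm sgn}(k-i)\,A_k^\dagger B_i,\qquad Y=\Omega(q,q).$$

By (1.8), the commutator of $\Pi_{j,j+1}$ with $\sum_{i<k}\Pi_{0i}\Pi_{0k}$ is $\Pi_{0j}-\Pi_{0,j+1}$. The $hh$ entry of this relation in the auxiliary space reads

$$\Big[\Pi_{j,j+1},\sum_{i<k}q_iq_k^\dagger\Big]=\theta_j-\theta_{j+1}.$$

Together with its adjoint, this gives

$$[K_c,Y]=\sum_j(c_j-c_{j-1})\,\theta_j.\tag{3.2}$$

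### *Local form of the sum rule*

The operator $Y$ is not a sum of local terms. We now split off a part that annihilates low-lying states, using an energy filter of the kind employed by Hastings [16].

Write $(\nabla A)_j=A_j-A_{j-1}$ and $\bar A_j=\frac12(A_j+A_{j-1})$. If $A_0=A_{L'}=0$, summation by parts gives

$$\Omega(B,\nabla A)=\sum_jB_j^\dagger\bar A_j,\qquad \Omega(\nabla A,B)=-\sum_j\bar A_j^\dagger B_j.\tag{3.3}$$

Supersymmetry implies $[H_c,q_j]=(\nabla s)_j$, with $s_j=-c_j[\Pi_{j,j+1},q_j]$. Choose a Schwartz function $f$ with $\int f=1$ whose Fourier transform is supported in $(-\nu/2,\nu/2)$. With $X(t)=e^{itH_c}Xe^{-itH_c}$, define

$$\tilde q_j=\int f(t)q_j(t)\,dt,\qquad v_j=\int f(t)s_j(t)\,dt,\qquad w_j=-i\int f(t)\int_0^ts_j(t')\,dt'\,dt.$$

Then $q-\tilde q=\nabla w$ and $[H_c,\tilde q]=\nabla v$. Since $q_j$ lowers $N$ by one,

$$\tilde q_j=\int f(t)\,e^{i\nu t}\,e^{itK_c}q_je^{-itK_c}\,dt,\tag{3.4}$$

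and similarly for $v_j$. Both operators therefore lower $K_c$ by at least $\nu/2$.

By (3.3), and because $\Omega(A,A)$ is antihermitean,

$$Y-\Omega(\tilde q,\tilde q)=\sum_jy_j,\qquad y_j=\tfrac12\big[(q_j+\tilde q_j)^\dagger\bar w_j-\bar w_j^\dagger(q_j+\tilde q_j)\big],$$

$$[K_c,\Omega(\tilde q,\tilde q)]=\sum_jr_j,\qquad r_j=\bar v_j^\dagger\tilde q_j+\tilde q_j^\dagger\bar v_j .$$

By (3.2), the hermitean operators $O_j=(c_j-c_{j-1})\theta_j-[K_c,y_j]-r_j$ add up to zero. This allows us to define the current

$$I_k=\sum_{j\le k}O_j=-\sum_{j>k}O_j.\tag{3.5}$$

We use the Lieb–Robinson bound for fermions [17] in the following form. If $X$ is supported on two neighbouring sites, then $X(t)$ changes by at most $C\|X\|e^{C|t|-r}$ when all couplings farther away than $r$ are removed.

Call a uniformly bounded operator *localized at $j$* if, for all $n$ and $r$, it lies within $C_n(1+r)^{-n}$ of an operator supported in $[j-r,j+r]$. Then $y_j$, $r_j$ and $O_j$ are even and localized at $j$. If $X_j$ is localized at $j$, we use the sum in (3.5) that does not contain $j$ and obtain

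$$\|[I_k,X_j]\|\le C_n(1+|j-k|)^{-n}.\tag{3.6}$$

For $q_j(t)$ and $s_j(t)$, the same bound holds with constants growing polynomially in $t$.

### *The chain with a ramp*

Take $L'=2L$ and $c_j=\min(1,2-j/L)$ for $j\ge1$. The right side of (3.2) becomes $\theta_1-\Theta$, where $\Theta=L^{-1}\sum_{j>L}\theta_j$.

Let $Y_k,R_k$ be the sums of $y_j,r_j$ over $j\le k$, and let $Y_k',R_k'$ be the sums over $j>k$. For $k\le L$,

$$[K_c,Y_k]=\theta_1-I_k-R_k,\qquad [K_c,Y_k']=I_k-\Theta-R_k'.\tag{3.7}$$

Fix a real number $\xi$ and an integer $\ell\le L/2$, and put

$$V=\frac\xi\ell\sum_{k=\ell+1}^{2\ell}I_k .$$

Let $\Phi$ be a normalized ground state of $K_c+V$, and let $\langle\cdot\rangle$ denote expectation values in it. Constants may now depend on $\xi$, but not on $\ell$.

By (3.6), an operator localized at $j$ satisfies $\|[V,X_j]\|\le C\epsilon_j$, where

$$\epsilon_j=\frac1\ell\sum_{k=\ell+1}^{2\ell}(1+|j-k|)^{-2},\qquad \epsilon_j\le\frac C\ell,\qquad \sum_j\epsilon_j^2\le\frac C\ell.$$

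If we replace $K_c$ by $K_c+V$ in (3.4), the resulting operator annihilates $\Phi$. By Duhamel's formula it differs from $\tilde q_j$ by at most $C\epsilon_j$. The same applies to $v_j$. Hence

$$\|r_j\Phi\|\le C/\ell,\qquad \sum_j|\langle r_j\rangle|\le C/\ell.\tag{3.8}$$

Let $\ell<k\le2\ell$. The operator $Z_k=[Y_k,Y_k']$ is localized at $k$, so $\langle[K_c,Z_k]\rangle=-\langle[V,Z_k]\rangle=O(1/\ell)$. On the other hand, (3.7) gives

$$[K_c,Z_k]=-[I_k,Y_k+Y_k']+[\theta_1,Y_k']-[Y_k,\Theta]-[R_k,Y_k']-[Y_k,R_k'].$$

The second and third terms have norm $O(1/\ell)$. The last two are sums of commutators $[r_i,y_j]$ with $i$ and $j$ on opposite sides of $k$. By (3.8) and locality, the expectation value of each is bounded by $\min(C/\ell,\,C_n|i-j|^{-n})$, and these bounds add up to $O(\ell^{-1/2})$. We conclude that

$$\Big\langle\Big[I_k,\sum_jy_j\Big]\Big\rangle=O(\ell^{-1/2}).\tag{3.9}$$

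Next we use $\langle[K_c+V,Y_k']\rangle=0$, that is

$$\langle I_k\rangle-\langle\Theta\rangle=\langle R_k'\rangle-\frac\xi\ell\sum_{i=\ell+1}^{2\ell}\langle[I_i,Y_k']\rangle.$$

The terms with $i\le k$ have a bounded sum by (3.6). For $i>k$ we write $Y_k'=\sum_jy_j-Y_k$, and apply (3.9) to the first part and (3.6) to the second. With (3.8) this yields

$$\langle I_k\rangle=\langle\Theta\rangle+O(\ell^{-1/2}).\tag{3.10}$$

To evaluate $\langle\Theta\rangle$, cut the ramp into blocks of length about $\sqrt L$ and make the couplings constant in each block. This costs $O(1)$ per block. By (1.3), the lowest eigenvalue of $K_c+\delta L\Theta$ is

$$L\big(F(\delta)-F(0)\big)+O(\sqrt L),\qquad F(\delta)=\int_0^1t\,g\Big(\frac{\nu+\delta}t\Big)\,dt .$$

The function $g$ is Lipschitz and differentiable outside a countable set. Dominated convergence therefore gives $F'(0)=\mathcal J$ for every $\nu>0$.

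Since $\langle K_c\rangle\le2\|V\|\le C\ell$, we have $\delta\langle\Theta\rangle\ge F(\delta)-F(0)-o(1)$ for both signs of $\delta$. Thus $\langle\Theta\rangle\to\mathcal J$ as $L\to\infty$ at fixed $\ell$. By (3.10),

$$\liminf_{L\to\infty}\ \langle K_c+V\rangle\ge\xi\mathcal J-C\ell^{-1/2}.\tag{3.11}$$

### *The uniform chain*

Let $\psi$ be any sequence of unit vectors with definite $N$ in the range of $\mathcal P$. As a trial state for $K_c+V$ we take $\psi$ on the first $L$ sites and a ground state of the ramp on the others. Its $K_c$-energy is at most $2+1/L$.

By the Lieb–Robinson bound, for fixed $k$ the operator $I_k=\theta_1-[K_c,Y_k]-R_k$ differs by $o(1)$ from the same expression built for the uniform chain of $L$ sites. For that chain $R_k\psi=0$ when $L$ is large, by (3.4). The commutator has expectation value $O(k/L)$.

The variational principle and (3.11) now give

$$\xi\mathcal J-C\ell^{-1/2}\le2+\liminf_{L\to\infty}\ \xi\langle\psi,\theta_1\psi\rangle .$$

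We let first $\ell\to\infty$ and then $\xi\to\pm\infty$, and find $\langle\psi,\theta_1\psi\rangle\to\mathcal J$. As the sequence was arbitrary, (3.1) is proved.

## 4. Creation Operators for Localons

In this section we derive the equation of motion of $b_m^\dagger$ on soft states. The dressing of a pair by the single electrons is supplied by the monodromy matrix, at a spectral parameter of order $L$.

Fix $m\ge1$, and put $\kappa=\pi m/N$ and $z=\pm i\kappa$. Define

$$T^{[i,j]}=\mathsf L_i\cdots\mathsf L_j=\sum_{a,b}e_0^{ab}\,T^{[i,j]}_{ab},\qquad \mathsf L_j=1+z\Pi_{0j},\qquad T=T^{[1,L]}.$$

These products are uniformly bounded, because $\mathsf L_j^\dagger\mathsf L_j=1+\kappa^2$. By (1.8), $[\Pi_{j,j+1},\mathsf L_j\mathsf L_{j+1}]=z(\mathsf L_j-\mathsf L_{j+1})$. The sum over $j$ telescopes, and

$$[H^0,T]=\kappa^2\big(\Pi_{01}T^{[2,L]}-T^{[1,L-1]}\Pi_{0L}\big).\tag{4.1}$$

For a shorter segment the two outer bonds add terms of order $z$. Thus $\|[H^0,T^{[i,j]}]\|\le C/L$ for all $i,j$.

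### *Odd entries*

Let $X$ be $T^{[i,j]}_{a\sigma}$ or $(T^{[i,j]}_{\sigma a})^\dagger$, with $a$ bosonic. It lowers $N$ by one, so

$$(K+\nu)X=XK+[H^0,X].$$

The part of a soft vector with $K>1$ has norm $O(1/L)$. The remaining part $\Psi_0$ satisfies $\|K\Psi_0\|=O(1/L)$. Since $K+\nu\ge\nu>0$, we obtain, uniformly in $i$ and $j$,

$$X\Psi=O(1/L)\qquad\text{for soft }\Psi.\tag{4.2}$$

### *Bosonic entries*

Put $\bar{\mathsf L}_j=\theta_0\mathsf L_j\theta_0$. This operator is trivial when site $j$ carries a single electron. Therefore

$$S=\bar{\mathsf L}_1\cdots\bar{\mathsf L}_L=(1+zP_{01})\cdots(1+zP_{0N})$$

is the monodromy matrix of the squeezed chain. Inserting $1=\theta_0+(1-\theta_0)$ successively from the right, we get

$$\theta_0T\theta_0-S=z\sum_{j=2}^L\theta_0T^{[1,j-1]}(1-\theta_0)\,\Pi_{0j}\theta_0\,\bar{\mathsf L}_{j+1}\cdots\bar{\mathsf L}_L .$$

Each entry of the $j$-th term is a sum over $\sigma$ of $T_{a\sigma}^{[1,j-1]}$ times a bounded odd operator on the sites $j,\dots,L$. The two factors anticommute, so (4.2) applies. It follows that

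$$(T_{ab}-S_{ab})\Psi=O(1/L)\qquad\text{for soft }\Psi,\quad a,b\in\{h,l\}.\tag{4.3}$$

Expand $S_{ab}$ in the off-diagonal entries $z\eta_a^\dagger$ and $z\eta_a$ of its factors. Consider the terms with $n_+$ creation and $n_-$ annihilation operators, acting on $\mathcal H_{N,p}$. They form a matrix with at most $CN^{n_+}$ entries per column and $CN^{n_-}$ per row, each of size $O(|z|^{n_++n_-})$.

The norm of this matrix is $O(L^{-(n_++n_-)/2})$, and only $n_-\le p$, $n_+\le p+1$ occur. Using $(1+z)^a=e^{za}+O(1/L)$ we obtain, in norm,

$$S_{ll}=1+O(L^{-1}),\qquad S_{hh}=(-1)^m+O(L^{-1}),\qquad S_{hl}=z\sum_ae^{za}\eta_a^\dagger+O(L^{-3/2}).\tag{4.4}$$

### *Equation of motion*

We define the dressed creation operator by

$$\beta=\frac{T_{hl}(i\kappa)-T_{hl}(-i\kappa)}{i\kappa\sqrt{2N}}.$$

The prefactor is $O(\sqrt L)$. By (4.3) and (4.4),

$$\beta\Psi=b_m^\dagger\Psi+O(L^{-1/2})\qquad\text{for soft }\Psi.\tag{4.5}$$

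Now take the $hl$ entry of (4.1) between soft vectors $\Psi'$ and $\Psi$. The terms with a fermionic intermediate index are $\pm e_1^{\sigma h}T^{[2,L]}_{\sigma l}$ and $\pm T_{h\sigma}^{[1,L-1]}e_L^{l\sigma}$. After anticommuting their factors, we apply (4.2) to $\Psi'$ in the first term and to $\Psi$ in the second. Both are $O(1/L)$.

In the other terms the two factors commute, and the shortened products differ from $T$ by $O(1/L)$. With (4.3) we arrive at

$$\langle\Psi',[K,T_{hl}]\Psi\rangle=\kappa^2\big\langle\Psi',\big((e_1^{hh}-e_L^{ll})S_{hl}+e_1^{lh}S_{ll}-e_L^{lh}S_{hh}\big)\Psi\big\rangle+O(L^{-3}).$$

By (4.4), the last two terms in the bracket cancel between $z=i\kappa$ and $z=-i\kappa$, up to $O(1/L)$. Hence

$$\langle\Psi',[K,\beta]\Psi\rangle=\kappa^2\langle\Psi',(\theta_1-e_1^{ll}-e_L^{ll})\,b_m^\dagger\Psi\rangle+O(L^{-5/2}).$$

The operators $e^{ll}$ drop out by (2.8). Both $\Psi'$ and $b_m^\dagger\Psi$ are soft, so they lie within $O(L^{-1/2})$ of the range of $\mathcal P$. By (3.1) we may replace $\theta_1$ by $\mathcal J$. The result is

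$$\langle\Psi',\big(L^2[K,\beta]-\omega_m\beta\big)\Psi\rangle\to0,\qquad \omega_m=\pi^2\mathcal Jm^2L^2/N^2.\tag{4.6}$$

We rewrite this in terms of $G_\zeta=(\zeta+L^2K)^{-1}$, $\zeta\ge1$, which maps bounded sequences to soft ones. Let $\Psi$ be soft and let $\phi$ be any sequence of unit vectors. Applied to $G_\zeta\phi$ and $G_{\zeta+\omega_m}\Psi$, (4.6) becomes

$$\langle\phi,(\beta G_{\zeta+\omega_m}-G_\zeta\beta)\Psi\rangle\to0.$$

As $\phi$ is arbitrary, the convergence holds in norm. Using (4.5) we conclude that

$$\big\|G_\zeta\, b_m^\dagger\Psi-b_m^\dagger\,G_{\zeta+\omega_m}\Psi\big\|\to0\qquad\text{for soft }\Psi.\tag{4.7}$$

For $m=0$ the difference vanishes identically, since $b_0^\dagger=\eta^\dagger/\sqrt N$.

## 5. Low-Lying Spectrum

In this section we complete the proof of the theorem and describe its consequences in the two regions.

### 5.1. Enumeration of the Levels

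It suffices to prove (1.7) along sequences $(L,N,p)$, and we may pass to subsequences. If $L^2\varepsilon_1(N)\to\infty$, both terms in (1.7) tend to zero because $K\ge K_0$. Otherwise we may assume $N\ge\gamma L/2$, by (2.2). The case $p=0$ is trivial, and we first take $p\ge1$ fixed.

Consider the tensor product of $\mathcal H_{N,0}$ with the space of $p$ free bosons in the modes $m=0,1,\dots$. On it define

$$\hat G=\Big(1+L^2K_0+\sum_i\omega_{m_i}\Big)^{-1}.$$

We restrict $\hat G$ to the states with $m_i\le M$ and $L^2K_0\le M^2$. This changes it by at most $C/M^2$ in norm. Let $W$ map these states into $\mathcal H_{N,p}$ by replacing each bosonic creation operator by $b_m^\dagger$.

Section 2 and $p$ applications of (4.7) give

$$\|W^\dagger W-1\|\to0,\qquad \|G_1W-W\hat G\|\to0.\tag{5.1}$$

For a unit vector $\phi$, the vector $G_1\phi$ satisfies the hypothesis of (2.7). Its part with $L^2K_0>M^2$ has norm at most $1/M$. Therefore $\|(1-WW^\dagger)G_1\|\le C/M+o(1)$, and with (5.1)

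$$\|G_1-W\hat GW^\dagger\|\le C/M+o(1).\tag{5.2}$$

Let $\mathcal Q$ project onto the kernel of $\eta$, and $\hat{\mathcal Q}$ onto the states with no boson in the mode $m=0$. A state containing $b_0^\dagger$ lies in the range of $\eta^\dagger$, so $\mathcal Q$ annihilates it.

If all $m_i\ge1$, then $\sum_au_{m_i}(a)=0$. Only the excluded coinciding arguments contribute to $\eta\, b_{m_1}^\dagger\cdots b_{m_p}^\dagger\psi$, and its norm is $O(N^{-1/2})\|\psi\|$. The nonzero eigenvalues of $\eta^\dagger\eta$ are at least one. Hence $\|\mathcal QW-W\hat{\mathcal Q}\|\to0$, and

$$\|\mathcal QG_1-W\hat{\mathcal Q}\hat GW^\dagger\|\le C/M+o(1).$$

By the min-max principle and (5.1), the ordered eigenvalues of $\mathcal QG_1$ and $\hat{\mathcal Q}\hat G$ differ by at most $C/M+o(1)$, uniformly in their label. Letting $L\to\infty$ and then $M\to\infty$ gives (1.7) for fixed $p$.

Finally let $p\to\infty$. Then $L^2\hat E_1\ge\pi^2\mathcal Jp\to\infty$. By (2.9) and the case just proved, $\liminf L^2E_1\ge\pi^2\mathcal Jp_0$ for every fixed $p_0$. Both terms in (1.7) again tend to zero, and the theorem is proved.

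### 5.2. Localons in Region II

For $\mu=0$ the excitation energy is $K$ itself. The theorem therefore accounts for *every* level within $O(L^{-2})$ of the superconducting ground states. Each entry of (1.6) stands for one $\eta$-multiplet of dimension $N-2p+1$.

In particular, let $N$ be the number of bosonic sites in a ground state, and let $p\ge1$ be fixed. The lowest level with this $N$ and $\eta$-spin $N/2-p$ has energy

$$E=p\,\frac{\pi^2\mathcal J}{N^2}\,\big(1+o(1)\big).\tag{5.3}$$

The wave functions follow from (5.1). If $\psi$ is a $t$-$J$ eigenstate of energy $O(L^{-2})$, then $b_{m_1}^\dagger\cdots b_{m_p}^\dagger\psi$ has asymptotically all its spectral weight within $o(L^{-2})$ of the value (1.6).

The Bethe Ansatz predicts a spacing of order $1/L$ for the $t$-$J$ levels [7], so that only the lowest $t$-$J$ multiplet of each sector should appear in this window. We have neither proved nor used this.

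### 5.3. Localons in Region III

For $\mu<0$, (1.2) shifts the sector with $p$ pairs by $-2\mu p$. By (5.2), the levels of this sector within $O(L^{-2})$ of its threshold are

$$E=-2\mu p+\varepsilon_n(N)+\frac{\pi^2\mathcal J}{N^2}\sum_{i=1}^pm_i^2+o(L^{-2}),\qquad 0\le m_1\le\dots\le m_p .\tag{5.4}$$

Bound states of localons thus contribute no additional levels on this scale.

### 5.4. The Localon Mass

Suppose that $g$ is differentiable at $\nu$, which excludes at most countably many values. The argument for (2.2), with $\nu\pm\delta$ in place of $\nu+1$, shows that $N/L\to D_h(\nu)$ for all low-lying states. A localon of wave number $P=\pi m/L$ then has kinetic energy $P^2/2\mathcal M$, where

$$\frac1{2\mathcal M}=\frac{\mathcal J}{D_h(\nu)^2}=\frac{\nu}{D_h(\nu)^2}\int_\nu^\infty\frac{D_h(\nu')}{\nu'^2}\,d\nu' .\tag{5.5}$$

The mass is thus fixed by the equation of state of the $t$-$J$ model.

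Let us compare this with the Bethe Ansatz. For a single localon, [4] gives $\mathcal M=2\pi D_h^2\big/\big(-\int_{-B}^B\epsilon\big)$, where $\epsilon$ is the dressed holon energy. If $H^0$ is multiplied by $t$, the integral equations of [4] take the form

$$\epsilon=\nu-4\pi t\,\mathsf R+\mathsf R*\epsilon,\qquad \rho=\mathsf R+\mathsf R*\rho .$$

Here $\mathsf R$ is the kernel in (3.18) of [4] and convolutions run over $[-B,B]$. Moreover $\epsilon(\pm B)=0$ and $\int_{-B}^B\rho=D_h(\nu/t)$.

Differentiation gives $\partial_t\epsilon=-4\pi\rho$, and $B=0$ for small $t$. Integrating up to $t=1$ yields $-\frac1{4\pi}\int_{-B}^B\epsilon=\mathcal J$. With the Bethe Ansatz equation of state, (5.5) therefore reproduces the mass predicted in [4].

Our proofs do not depend on the number of spin states of a single electron. They apply unchanged to the $u(2|r)$ permutation chain for every $r\ge1$. For $r=1$ the electrons are free, with $\nu=4\cos^2(\pi D_h/2)$, and (1.5) gives

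$$\mathcal J=D_h-\frac{\sin\pi D_h}{\pi}.$$

This equals the boundary density $\frac2\pi\int_{\pi(1-D_h)}^\pi\cos^2(k/2)\,dk$ computed directly from the free modes, in agreement with (3.1).

## References

[1] F.H.L. Eßler, V.E. Korepin, K. Schoutens, Phys. Rev. Lett. **68** (1992) 2960.

[2] F.H.L. Eßler, V.E. Korepin, K. Schoutens, Phys. Rev. Lett. **70** (1993) 73.

[3] F.H.L. Eßler, V.E. Korepin, K. Schoutens, cond-mat/9211001.

[4] F.H.L. Eßler, V.E. Korepin, *Spectrum of low-lying excitations in a supersymmetric extended Hubbard model*, cond-mat/9307019.

[5] K. Schoutens, *Complete solution of a supersymmetric extended Hubbard model*, cond-mat/9310006.

[6] D. Chernyak, S. Leurent, D. Volin, Commun. Math. Phys. **391** (2022) 969.

[7] F.H.L. Eßler, *The supersymmetric t-J model with a boundary*, cond-mat/9605180.

[8] J.N. Fuchs, D.M. Gangardt, T. Keilmann, G.V. Shlyapnikov, Phys. Rev. Lett. **95** (2005) 150402.

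[9] Z. Ristivojevic, *Exact result for the polaron mass in a one-dimensional Bose gas*, arXiv:2109.15028.

[10] D. Bernard, Int. J. Mod. Phys. **B7** (1993) 3517.

[11] M. Ogata, H. Shiba, Phys. Rev. **B41** (1990) 2326.

[12] T. Hakobyan, *The ordering of energy levels for su(n) symmetric antiferromagnetic chains*, cond-mat/0403587.

[13] H. Spohn, J. Stat. Phys. **180** (2020) 4.

[14] A. Kapustin, L. Spodyneiko, Phys. Rev. Lett. **123** (2019) 060601.

[15] H. Kobayashi, H. Watanabe, *Vanishing and non-vanishing persistent currents of various conserved quantities*, arXiv:2112.02216.

[16] M.B. Hastings, Phys. Rev. **B69** (2004) 104431.

[17] B. Nachtergaele, R. Sims, A. Young, *Lieb–Robinson bounds, the spectral flow, and stability of the spectral gap for lattice fermion systems*, arXiv:1705.08553.
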